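\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\td}{\tau_{\mathrm{def}}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{fact}[definition]{Fact}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{claim}[definition]{Claim}
\newtheorem{questions}[definition]{Questions}

\title{A sharp bound in the definable $(p,q)$-theorem}
\author{Claude}
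\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\small \emph{2020 Mathematics Subject Classification.} 03C45 (Primary), 52A35 (Secondary).\\
\emph{Key words.} NIP, VC-density, $(p,q)$-theorem, transversal number.}

\begin{abstract}
Let $\SSS$ be a definable family of sets, in an arbitrary first-order structure, with VC-density less than $d+1$. We show that, if $\SSS$ is a union of $n$ subfamilies with the finite intersection property, then it is a union of $(d+1)n$ definable ones. The bound is attained for all $d\geq 1$ and $n\geq 2$. For fractional covers, definability costs nothing.

It follows that the definable $(p,q)$-theorem holds with the bound of the Alon--Kleitman--Matou\v{s}ek theorem multiplied by $d+1$. We also obtain a definable $(\omega,q)$-theorem for every $q$ with an optimal number of pieces.
\end{abstract}

\section{Introduction}

Let $\SSS$ be a nonempty family of subsets of a set $X$. Its shatter function $\pi_\SSS(k)$ is the largest number of traces of $\SSS$ on at most $k$ points. Its dual shatter function $\pi^*_\SSS(k)$ is the largest number of boolean atoms of at most $k$ members. We call a family \emph{consistent} if it has the finite intersection property, and write $\tau(\SSS)$ for the least number of consistent subfamilies that cover $\SSS$. By compactness, $\tau(\SSS)\leq n$ if and only if every finite subfamily can be pierced by $n$ points.

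A family of nonempty sets has the $(p,q)$-property, where $q\leq p\leq\omega$, if among any $p$ of its members some $q$ have a common point. The following is due to Matou\v{s}ek \cite[Theorem 4]{Mat04}, who built on work of Alon and Kleitman \cite{AK92}.

\begin{thmx}[Alon--Kleitman--Matou\v{s}ek]\label{thm:AKM}
Let $p\geq q\geq 2$ be integers and suppose that $\pi^*_\SSS(k)\in o(k^q)$. There is $m<\omega$ such that $\tau(\mathcal F)\leq m$ for every $\mathcal F\subseteq\SSS$ with the $(p,q)$-property. If $\SSS$ has dual VC-dimension less than $q$, then $m$ can be chosen to depend only on $p$ and $q$.
\end{thmx}

Now let $\SSS=\{\varphi(M,b):b\in Y\}$ be a definable family in a structure $M$. We write $\td(\SSS)$ for the least number of sets, definable with parameters in $M$, that cover $Y$ and each index a consistent subfamily. The definable $(p,q)$-conjecture, which goes back to Chernikov and Simon \cite[Problem 29]{CS15} and Simon \cite[Conjecture 2.15]{Sim15}, amounts to saying that, for families of finite VC-dimension, $\td(\SSS)$ is finite whenever $\tau(\SSS)$ is.

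Special cases were settled by Simon \cite{Sim14,Sim15}, by Simon and Starchenko \cite{SS14}, and, for distal theories, by Boxall and Kestner \cite{BK18}. And\'ujar Guerrero \cite{AG24} showed in any structure that $\td(\SSS)$ is finite if $\pi^*_\SSS(k)\in o(k^2)$ and $\SSS$ has the $(\omega,2)$-property. He asked about larger $q$ and about uniform bounds. Kaplan \cite{Kap24} proved the conjecture, in a uniform form, for NIP theories. The strongest statement so far appears in a recent preprint of Boxall, Kestner and Rakotonarivo \cite[Theorems 1.2 and 1.4]{BKR26}, and makes no assumption on the theory.

\begin{thmx}[Boxall--Kestner--Rakotonarivo]\label{thm:BKR}
For all integers $p\geq q\geq 2$ there is $m<\omega$ such that $\td(\SSS)\leq m$ for every definable family $\SSS$ with the $(p,q)$-property and dual VC-dimension less than $q$. The pieces can be defined by instances of finitely many formulas in the membership relation, which depend only on $p$ and $q$.
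\end{thmx}

The uniform bounds in \cite{Kap24} and \cite{BKR26} come from compactness arguments, which give no estimate for them. In this paper we determine exactly how much larger than $\tau$ the number $\td$ can be.

\begin{thmx}[Sharp definable transversal theorem]\label{thm:main}
Let $d\geq 1$ be an integer.
\begin{enumerate}[(1)]
\item Let $\SSS$ be a definable family, in any structure, with $\pi_\SSS(k)\in o(k^{d+1})$ (e.g.\ $\SSS$ has VC-dimension at most $d$, or VC-density less than $d+1$). Then
\[
\td(\SSS)\leq (d+1)\,\tau(\SSS).
\]
\item For every $n\geq 2$ there is a definable family $\SSS$ with $\pi_\SSS(k)\in O(k^d)$ and $\pi^*_\SSS(k)\in O(k)$ such that $\tau(\SSS)=n$ and $\td(\SSS)=(d+1)n$.
\end{enumerate}
\end{thmx}

The factor $d+1$ disappears if we pass to fractional covers. Let
\[
v(\SSS)=\inf_\nu\ \max_{a\in X}\ \nu(\{S\in\SSS:a\in S\}),
\]
where $\nu$ ranges over the finitely supported probability measures on $\SSS$. By linear programming duality, $\tau^*(\SSS)=1/v(\SSS)$ is the supremum of the fractional transversal numbers of the finite subfamilies of $\SSS$.

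\begin{thmx}[Fractional version]\label{thm:frac}
Let $\SSS=\{\varphi(M,b):b\in Y\}$ be a definable family with VC-dimension at most $d$, where $d\geq 1$, and with $\tau^*=\tau^*(\SSS)<\infty$.
\begin{enumerate}[(1)]
\item For every $\eps>0$ there are definable sets $Y_1,\ldots,Y_N\subseteq Y$, not necessarily distinct and each indexing a consistent subfamily, such that every $b\in Y$ lies in $Y_j$ for at least $(1/\tau^*-\eps)N$ indices $j$.
\item $\td(\SSS)\leq Cd\,\tau^*\log(2\tau^*)$, where $C$ is an absolute constant.
\end{enumerate}
\end{thmx}

By averaging, $1/\tau^*$ cannot be increased in (1), even if definability is dropped. The estimate in (2) is the one that Haussler and Welzl's theorem gives for $\tau$, and is the last step in the proof of Theorem~\ref{thm:AKM}.

\begin{corx}[Definable $(\omega,q)$-theorem with bounds]\label{cor:omega}
Let $q\geq 2$ and let $\SSS$ be a definable family with $\pi^*_\SSS(k)\in o(k^q)$. Let $d\geq1$ be least such that $\pi_\SSS(k)\in o(k^{d+1})$.
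\begin{enumerate}[(1)]
\item If $\SSS$ has the $(\omega,q)$-property, then $\td(\SSS)\leq(d+1)\tau(\SSS)<\infty$.
\item If $p$ and $m$ are as in Theorem~\ref{thm:AKM}, then $\td(\mathcal F)\leq (d+1)m$ for every definable subfamily $\mathcal F$ of $\SSS$ with the $(p,q)$-property.
\end{enumerate}
\end{corx}

This covers the three questions at the end of \cite{AG24}. The mere existence of finite bounds in Corollary~\ref{cor:omega} can also be deduced from Theorems~\ref{thm:AKM} and~\ref{thm:BKR} and a result of Jung and P\'alv\"olgyi \cite{JP24}. What is new is Theorems~\ref{thm:main} and~\ref{thm:frac}, and hence the bounds themselves. The defining formulas can again be chosen uniformly (Corollary~\ref{cor:uniform}).

Our proofs do not use Theorem~\ref{thm:BKR}, forking or indiscernible sequences. We first prove a fractional statement, by combining linear programming duality, as in \cite{AK92}, with an entropy increment of the kind used for regularity lemmas \cite{Tao06}. We then round it. One step, Lemma~\ref{lem:BK}, is an argument of Boxall and Kestner.

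\section{Preliminaries}

\subsection{Notation}

We fix a language $L$, possibly many-sorted, an $L$-structure $M$, and an $|M|^+$-saturated elementary extension $U$. The word ``definable'' refers to subsets of $M$ defined by $L(M)$-formulas. For a definable set $D$, we denote by $D(U)$ the set that the same formula defines in $U$. Two tuples from $U$ are \emph{conjugate} if they have the same type over $M$. A set $T$ \emph{crosses} a set $E$ if $E\cap T$ and $E\setminus T$ are both nonempty. Logarithms are to base $2$.

A definable family $\{\theta(M,c):c\in\zeta(M)\}$ is \emph{certified} if there is an $L(M)$-sentence, true in $M$, such that $\theta$ and $\zeta$ define a consistent family in every $L(M)$-structure satisfying that sentence. Certified families are consistent. The distinction matters only for Corollary~\ref{cor:uniform}.

\subsection{Preliminary results}

Recall that a family has finite VC-dimension if and only if its shatter function is polynomially bounded, if and only if its dual shatter function is. VC-dimension at most $d$ implies $\pi(k)\in O(k^d)$. See \cite[Chapter 6]{SimGuide}. We also use the following results.

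\begin{fact}[\cite{VC71,HW87}; see {\cite[Chapter 10]{Mat02}} for (b)]\label{fact:VC}
Let $\RR$ be a family of subsets of $\Omega$ with VC-dimension at most $d$, where $d\geq1$. Let $\mu$ be a finitely supported probability measure on $\Omega$ and let $0<\eta\leq1$.
\begin{enumerate}[(a)]
\item For some $t$ depending only on $d$ and $\eta$, there is a tuple in $\Omega^t$ whose empirical measure differs from $\mu$ by at most $\eta$ on every member of $\RR$.
\item Some set of at most $C_0(d/\eta)\log(2/\eta)$ points meets every $R\in\RR$ with $\mu(R)\geq\eta$. Here $C_0$ is an absolute constant.
\end{enumerate}
\end{fact}

\begin{fact}[Fractional Helly theorem {\cite[Theorem 2]{Mat04}}]\label{fact:FH}
Let $q\geq 2$ and suppose that $\pi^*_\RR(k)\in o(k^q)$. For every $\alpha>0$ there is $\beta>0$ with the following property. If $R_1,\ldots,R_N\in\RR$, with $N\geq q$ and repetitions allowed, and $\bigcap_{j\in J}R_j\neq\emptyset$ for at least $\alpha\binom Nq$ of the $q$-element sets $J$, then some point lies in $R_j$ for at least $\beta N$ indices $j$.
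\end{fact}

\begin{fact}[{\cite[Theorem 4]{JP24}}]\label{fact:JP}
Let $\mathcal H$ be a $q$-uniform hypergraph. Suppose that for every $\alpha>0$ there is $\beta>0$ such that every set of $N\geq q$ vertices spanning at least $\alpha\binom Nq$ edges contains a clique of size at least $\beta N$. If $\mathcal H$ has arbitrarily large finite independent sets, then it has an infinite one.
\end{fact}

The following sets will serve as substitutes for points of $M$.

\begin{definition}\label{def:anchored}
A nonempty set $E\subseteq U^{|x|}$ is \emph{anchored} if it can be written as $\theta(U,c)$, for an $L(M)$-formula $\theta(x,z)$ and $c\in U^{|z|}$, in such a way that the following holds. For every definable $D$ with $E\cap D(U)\neq\emptyset$, there is $\zeta(z)\in\tp(c/M)$ such that $\{\theta(M,c')\cap D:c'\in\zeta(M)\}$ is certified.
\end{definition}

\begin{lemma}\label{lem:basic}
Every singleton $\{a\}$ with $a\in M^{|x|}$ is anchored. Moreover, if $E\subseteq U^{|x|}$ is anchored, then:
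\begin{enumerate}[(a)]
\item every coordinate projection of $E$ is anchored, and so is every nonempty set $E\cap D(U)$ with $D$ definable;
\item for every definable family $\{\varphi(M,b):b\in Y\}$, the set $\{b\in Y:E\subseteq\varphi(U,b)\}$ is contained in a definable subset of $Y$ that indexes a certified family.
\end{enumerate}
\end{lemma}
\begin{proof}
For singletons take $\theta$ to be $x=z$ and $\zeta$ to be $z=a$. For intersections, conjoin the definition of $D$ to $\theta$. For a projection $\rho$, note that $\rho(E)\cap D(U)=\rho(E\cap\rho^{-1}(D(U)))$ and that $\rho$ maps consistent families to consistent families.

For (b), let $\zeta$ be given by Definition~\ref{def:anchored} with $D=M^{|x|}$, and put
\[
Y'=\{b\in Y: M\models\exists z\,(\zeta(z)\wedge\forall x\,(\theta(x,z)\rightarrow\varphi(x,b)))\}.
\]
If $b\in Y$ and $E\subseteq\varphi(U,b)$, then $c$ witnesses this formula in $U$, so $b\in Y'$. By its definition, every set indexed by $Y'$ contains a member of a certified family. Hence $Y'$ indexes a certified family.
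\end{proof}

The argument for the next lemma is that of Boxall and Kestner \cite{BK18}. It is also used in \cite[Section 3]{Kap24} and \cite[Section 4]{BKR26}.

\begin{lemma}\label{lem:BK}
Let $\theta(x,z)$ be an $L(M)$-formula whose instances form a family of finite VC-dimension, and let $c\in U^{|z|}$ satisfy $\theta(U,c)\neq\emptyset$. Suppose that, for any finitely many conjugates $c_1,\ldots,c_k$ of $c$, there is a conjugate $c'$ with $\theta(U,c')\subseteq\bigcap_i\theta(U,c_i)$. Then $\theta(U,c)$ is anchored.
\end{lemma}
\begin{proof}
The hypotheses persist when we intersect with a set $D(U)$, with $D$ definable, that meets $\theta(U,c)$. So it is enough to find $\zeta\in\tp(c/M)$ such that $\{\theta(M,c'):c'\in\zeta(M)\}$ is certified. Fix $q\geq2$ such that
\begin{enumerate}[(i)]
\item the instances of $\theta$ form a family of dual VC-dimension less than $q$.
\end{enumerate}
Let $l$ be the bound in Theorem~\ref{thm:AKM} for $p=q$, which depends only on $q$. By the hypothesis and compactness we can choose $\zeta_0\in\tp(c/M)$, and then $\zeta\in\tp(c/M)$, such that
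\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item $\bigcap_{i\leq q}\theta(M,c_i)\neq\emptyset$ for all $c_1,\ldots,c_q\in\zeta_0(M)$;
\item for all $c_1,\ldots,c_l\in\zeta(M)$ there is $c'\in\zeta_0(M)$ with $\theta(M,c')\subseteq\bigcap_{i\leq l}\theta(M,c_i)$.
\end{enumerate}
Conditions (i)--(iii) are first-order, so it remains to see that they imply consistency. Let $B\subseteq\zeta(M)$ be finite and nonempty. For every $l$-tuple from $B$ choose $c'$ as in (iii). By (i), (ii) and Theorem~\ref{thm:AKM}, the chosen sets $\theta(M,c')$ are pierced by some points $a_1,\ldots,a_l$. If for each $i$ there were $c_i\in B$ with $a_i\notin\theta(M,c_i)$, then the set chosen for $(c_1,\ldots,c_l)$ would contain none of these points. Hence some $a_i$ lies in $\theta(M,b)$ for all $b\in B$.
\end{proof}

To verify the hypothesis of Lemma~\ref{lem:BK} we use the following lemma. It takes the place of the strict Morley sequences of \cite{CK12}, on which \cite{BK18,Kap24,BKR26} rely in various forms.

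\begin{lemma}\label{lem:preorder}
Let $Z$ be a definable set, let $c\in Z(U)$, and let $\leq_j$, for $j$ in a finite set $J$, be definable preorders on $Z$. Suppose that for every $c'\in Z$ there is $j\in J$ with $c'\leq_jc$. Then, for some $j\in J$, every finite set of conjugates of $c$ has a $\leq_j$-upper bound that is a conjugate of $c$.
\end{lemma}
\begin{proof}
Let $P\subseteq Z(U)$ be the set of conjugates of $c$, and let $I_j=\{c'\in Z:c'\leq_jc\}$. If $I_j\cap\zeta(M)=\emptyset$ for some $\zeta\in\tp(c/M)$, we may replace $Z$ by $Z\cap\zeta(M)$ and discard $j$. So we assume that every $I_j$ meets $\zeta(M)$ for every $\zeta\in\tp(c/M)$. Since $I_j$ consists of tuples from $M$, its elements are $\leq_j$-below all of $P$. By saturation,
\begin{equation}\label{eq:lower}
\text{every finite subset of $P$ has a $\leq_j$-lower bound in $P$, for each $j\in J$.}
\end{equation}

Say that $e\in P$ \emph{$J'$-covers} $\Gamma\subseteq P$ if for every $g\in\Gamma$ there is $j\in J'$ with $g\leq_je$. Call $J'\subseteq J$ \emph{sufficient} if every finite $\Gamma\subseteq P$ is $J'$-covered by some element of $P$. For every $k$ and every $\zeta\in\tp(c/M)$ we have
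\[
M\models\forall z_1,\ldots,z_k\in Z\ \exists z\in Z\ \Big(\zeta(z)\wedge\bigwedge_{i\leq k}\bigvee_{j\in J}z_i\leq_jz\Big),
\]
because for $z_1,\ldots,z_k$ from $M$ the tuple $c$ is a witness in $U$. These sentences hold in $U$, so by saturation $J$ is sufficient.

Let $J'$ be a minimal sufficient set. It is nonempty, so fix $j\in J'$. By minimality, some finite $\Gamma\subseteq P$ is not $(J'\setminus\{j\})$-covered by any element of $P$. By~\eqref{eq:lower}, let $a\in P$ be a $\leq_j$-lower bound of $\Gamma$. If $e\in P$ $J'$-covers $\Gamma$, then $g\leq_je$ for some $g\in\Gamma$, and so $a\leq_je$.

Now let $a_1,\ldots,a_k\in P$. Choose $\Gamma_i\subseteq P$ so that $(a_i,\Gamma_i)$ is conjugate to $(a,\Gamma)$. By saturation, $(a_i,\Gamma_i)$ has the property just established for $(a,\Gamma)$. Thus any $e\in P$ that $J'$-covers $\bigcup_i\Gamma_i$ is a $\leq_j$-upper bound of $a_1,\ldots,a_k$.
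\end{proof}

\begin{remark}
Lemma~\ref{lem:preorder} would be immediate from \cite[Proposition 3.2]{BKR26}. That proposition asserts that every type $r$ over $M$ has a global coheir $s$ such that each finite tuple of realizations of $r$ is conjugate to a tuple of realizations of $s$. We avoid it because it appears to need a further hypothesis. Let $M$ have sorts $\omega\times2$ and $2^{<\omega}$, the function $f(h,i)=(h,1-i)$, and the relation $R((h,i),e)$ given by $h<|e|$ and $e(h)=i$. Swapping the two points of level $h$ and flipping the $h$-th digit of all strings is an automorphism. So, if $b\in U$ is a point of nonstandard level, then $b$ and $f(b)$ are conjugate. But for a string $e\in U$ of nonstandard length, every coheir of $\tp(b/M)$ contains $R(y,e)\leftrightarrow\neg R(f(y),e)$, and so is not realized by both $y$ and $f(y)$. The statement of Theorem~\ref{thm:BKR} is unaffected, since it follows from Theorem~\ref{thm:AKM} and Corollary~\ref{cor:uniform}.
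\end{remark}

Our last lemma is the rounding step. It selects points from given anchored sets in such a way that every transversal among them yields a definable cover of the same size.

\begin{lemma}\label{lem:round}
Let $\{\varphi(M,b):b\in Y\}$ be a definable family and let $E_1,\ldots,E_N\subseteq U^{|x|}$ be anchored. There are points $a_j\in E_j$ with the following property. If $J\subseteq\{1,\ldots,N\}$ is such that $\{a_j:j\in J\}$ meets $\varphi(U,b)$ for every $b\in Y$, then $Y$ is covered by $|J|$ definable sets, each indexing a certified family.
\end{lemma}
\begin{proof}
We go through the subsets $J$ of $\{1,\ldots,N\}$ in some order, shrinking the sets $E_j$ along the way. At stage $J$, suppose that some $b\in Y$ satisfies $E_j\not\subseteq\varphi(U,b)$ for all $j\in J$. Then we fix one such $b$ and replace $E_j$ by $E_j\setminus\varphi(U,b)$ for each $j\in J$. If there is no such $b$ we change nothing. By Lemma~\ref{lem:basic}(a) the sets remain anchored. After the last stage, pick $a_j\in E_j$.

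If $\{a_j:j\in J\}$ meets every $\varphi(U,b)$, then there was no such $b$ at stage $J$. So at that stage the sets $\{b\in Y:E_j\subseteq\varphi(U,b)\}$, for $j\in J$, covered $Y$. Apply Lemma~\ref{lem:basic}(b) to each of them.
\end{proof}

\section{Proof of the main results}

Both upper bounds will be derived from the following proposition.

\begin{proposition}\label{prop:main}
Let $\SSS=\{\varphi(M,b):b\in Y\}$ be a definable family of subsets of $X=M^{|x|}$. Let $\TT\supseteq\SSS$ be a family of definable subsets of $X$ with finite VC-dimension, and let $\eps>0$. There are anchored sets $E_1,\ldots,E_N\subseteq U^{|x|}$, not necessarily distinct, such that:
\begin{enumerate}[(a)]
\item for every $b\in Y$, we have $E_j\subseteq\varphi(U,b)$ for at least $(v(\SSS)-\eps)N$ indices $j$;
\item for every $T\in\TT$, the set $T(U)$ crosses $E_j$ for at most $\eps N$ indices $j$.
\end{enumerate}
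\end{proposition}
\begin{proof}
We may assume that $\eps\leq1$, and it is enough to prove the statement with $4\eps$ in place of $\eps$. Write $v=v(\SSS)$. For a positive integer $\ell_0$ put
\[
\Lambda=1+\log\pi^*_\TT(\ell_0),\qquad\lambda=\eps/\Lambda,\qquad\gamma=\lambda/2,\qquad\delta=2/\ell_0.
\]
Since $\pi^*_\TT$ is polynomially bounded, we can fix $\ell_0$ so large that
\begin{equation}\label{eq:param}
24\delta/\gamma^2\leq\eps.
\end{equation}

By a \emph{measure} we mean a finitely supported probability measure on $Y$. We identify a tuple from $Y$ with its empirical measure. For a measure $\nu$, a point $a\in X$ and a nonempty definable $D\subseteq X$, let
\[
\langle a,\nu\rangle=\nu(\{b:\varphi(a,b)\}),\qquad\alpha(D,\nu)=\max_{a\in D}\,\langle a,\nu\rangle.
\]
The function $\alpha(D,\cdot)$ is convex.

A \emph{weighted partition of length $\ell$} is a tuple in $\TT^\ell$ together with a probability distribution $w$ on its boolean atoms. Its Shannon entropy $H(w)$ is at most $\log\pi^*_\TT(\ell)$. We associate with it the function
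\[
\nu\mapsto\sum_Dw(D)\,\alpha(D,\nu)+\lambda H(w).
\]
Let $\GG_\ell$ be the set of finite convex combinations of such functions, and put
\[
F(\ell)=\sup_{G\in\GG_\ell}\inf_\nu G(\nu).
\]
Then $F(0)=v\geq0$, and $F(\ell)\leq1+\lambda\Lambda\leq2$ for $\ell\leq\ell_0$. Hence there is $\ell<\ell_0$ with $F(\ell+1)\leq F(\ell)+\delta$. We fix the least such $\ell$, so that $F(\ell)\geq v$.

Choose $G\in\GG_\ell$ with $\inf G\geq F(\ell)-\delta$. Listing the atoms of all the weighted partitions that occur in $G$, we write
\[
G=g+\lambda h,\qquad g(\nu)=\sum_{j\in I}w_j\,\alpha(D_j,\nu).
\]
Here $I$ is finite, the $w_j$ are nonnegative with sum $1$, and $h\leq\Lambda$ is the average entropy. The \emph{weight} of a subset of $I$ is the sum of its $w_j$. With $u=\inf g$ we have
\begin{equation}\label{eq:u}
u\geq v-\eps-\delta,\qquad F(\ell+1)\leq u+\lambda h+2\delta.
\end{equation}

We extend these definitions to finitely supported probability measures on $Y(U)$, taking maxima over $D_j(U)$. For fixed masses, the value $g(\nu)$ is determined by finitely many formulas about the points that carry them. Hence $g\geq u$ also holds for these measures.

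The sets $\{b\in Y:\varphi(a,b)\}$, for $a\in X$, form a family of finite VC-dimension. Let $t$ be given by Fact~\ref{fact:VC}(a) for this family and $\eta=\delta$. For $z\in Y(U)^t$ and $j\in I$, consider the nonempty set
\[
\Theta_j(z)=\{a\in D_j(U):\langle a,z\rangle\geq\alpha(D_j,z)-\gamma\}.
\]
The quantities involved take finitely many values. So $\Theta_j(z)$ is given uniformly in $z$ by an $L(M)$-formula, and the set
\[
Z=\{z\in Y^t:g(z)\leq u+4\delta\}
\]
is definable.

\begin{claim}\label{cl:cross}
There is $c\in Z(U)$ such that, for every $T\in\TT$, the set of $j$ for which $T(U)$ crosses $\Theta_j(c)$ has weight at most $4\delta/\gamma$.
\end{claim}
\begin{proof}
For each $T$ the condition on $c$ is expressed by an $L(M)$-formula. By saturation it is enough to find $c\in Z$ that satisfies it for all $T$ in a given finite nonempty $\TT_0\subseteq\TT$.

A \emph{move} $o$ consists of a set $T\in\TT_0$ and a choice, for each $j\in I$, of one or both of $D_j\cap T$ and $D_j\setminus T$, where only nonempty sets may be chosen. There are finitely many moves. Given a move, append $T$ to the tuple of each weighted partition occurring in $G$, and share the mass of each atom $D_j$ equally between its chosen parts. This produces a function $G_o\in\GG_{\ell+1}$. If $W$ is the weight of the set of $j$ for which both parts are chosen, then the average entropy in $G_o$ is $h+W$.

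Let $B=u+\lambda h+3\delta$. There is a measure $\nu$ with $G_o(\nu)\leq B$ for all moves $o$. Otherwise the constant vector $(B)_o$ would lie outside the set of real vectors $(\xi_o)_o$ that satisfy $\xi_o>G_o(\nu)$ for some $\nu$ and all $o$. This set is open, convex and upward closed. A separating hyperplane would therefore give a convex combination of the $G_o$ that is at least $B$ everywhere. That combination belongs to $\GG_{\ell+1}$, contradicting~\eqref{eq:u}.

By the choice of $t$, there is $c\in Y^t$ with $|\langle a,c\rangle-\langle a,\nu\rangle|\leq\delta$ for all $a\in X$. Thus $G_o(c)\leq u+\lambda h+4\delta$ for every move $o$.

Fix $T\in\TT_0$, and let $W$ be the weight of the set of $j$ for which $T(U)$ crosses $\Theta_j(c)$. Consider the move $o$ that chooses both parts for these $j$, and for every other $j$ chooses one part on which $\langle\cdot,c\rangle$ attains the value $\alpha(D_j,c)$. In the first case each part $D$ has $\alpha(D,c)\geq\alpha(D_j,c)-\gamma$. Hence
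\[
u+\lambda h+4\delta\geq G_o(c)\geq g(c)-\gamma W+\lambda(h+W)=g(c)+\lambda h+\gamma W.
\]
It follows that $c\in Z$ and, since $g(c)\geq u$, that $W\leq4\delta/\gamma$.
\end{proof}

We fix $c$ as in Claim~\ref{cl:cross}.

\begin{claim}\label{cl:pos}
For every $b\in Y$, the set of $j$ with $\Theta_j(c)\subseteq\varphi(U,b)$ has weight at least $v-2\eps$.
\end{claim}
\begin{proof}
Let $W$ be the weight of the set of $j$ for which $\Theta_j(c)$ meets $\varphi(U,b)$. Let $\nu$ be the mixture of $c$ and the point mass at $b$ in the ratio $1:\gamma$. Then $(1+\gamma)\langle a,\nu\rangle$ equals $\langle a,c\rangle+\gamma$ if $a\in\varphi(U,b)$, and equals $\langle a,c\rangle$ otherwise. So $(1+\gamma)\alpha(D_j,\nu)$ is always at most $\alpha(D_j,c)+\gamma$. By the definition of $\Theta_j(c)$, it is at most $\alpha(D_j,c)$ when $\Theta_j(c)\cap\varphi(U,b)=\emptyset$. Therefore
\[
(1+\gamma)u\leq(1+\gamma)g(\nu)\leq g(c)+\gamma W\leq u+4\delta+\gamma W,
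\]
and $W\geq u-4\delta/\gamma$. Removing the $j$ for which $\varphi(U,b)$ crosses $\Theta_j(c)$ leaves weight at least $u-8\delta/\gamma$. By~\eqref{eq:param} and~\eqref{eq:u}, this is at least $v-2\eps$.
\end{proof}

\begin{claim}\label{cl:self}
For every $c'\in Z$, the set of $j$ with $\Theta_j(c)\not\subseteq\Theta_j(c')$ has weight at most $\eps$.
\end{claim}
\begin{proof}
Let $\nu$ be the average of the measures $c$ and $c'$, and put
\[
\Delta_j=\alpha(D_j,c)+\alpha(D_j,c')-2\alpha(D_j,\nu)\geq0.
\]
Then $\sum_jw_j\Delta_j=g(c)+g(c')-2g(\nu)\leq8\delta$. Let $\rho_j$ be the proportion of the $t$ entries $b$ of $c'$ for which $\varphi(U,b)$ crosses $\Theta_j(c)$. These entries lie in $Y$, so Claim~\ref{cl:cross} gives $\sum_jw_j\rho_j\leq4\delta/\gamma$. By Markov's inequality, $\Delta_j\leq\gamma/2$ and $\rho_j\leq\gamma/2$ for all $j$ outside a set of weight at most $16\delta/\gamma+8\delta/\gamma^2\leq\eps$.

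Fix $j$ satisfying both inequalities, and let $a_0\in D_j(U)$ maximize $\langle\cdot,\nu\rangle$. The nonnegative numbers
\[
\alpha(D_j,c)-\langle a_0,c\rangle\qquad\text{and}\qquad\alpha(D_j,c')-\langle a_0,c'\rangle
\]
add up to $\Delta_j$, so each is at most $\gamma/2$. In particular $a_0\in\Theta_j(c)$. Hence every $a\in\Theta_j(c)$ satisfies
\[
\langle a,c'\rangle\geq\langle a_0,c'\rangle-\rho_j\geq\alpha(D_j,c')-\gamma,
\]
that is, $a\in\Theta_j(c')$.
\end{proof}

\begin{claim}\label{cl:anch}
The set of $j$ for which $\Theta_j(c)$ is not anchored has weight at most $\eps$.
\end{claim}
\begin{proof}
Let $J$ be this set, and suppose that its weight exceeds $\eps$. For $j\in J$, define a preorder on $Z$ by letting $z\leq_jz'$ if $\Theta_j(z')\subseteq\Theta_j(z)$. By Claim~\ref{cl:self}, every $c'\in Z$ satisfies $c'\leq_jc$ for some $j\in J$. By Lemma~\ref{lem:preorder}, there is $j\in J$ such that, for any conjugates $c_1,\ldots,c_k$ of $c$, some conjugate $c'$ has $\Theta_j(c')\subseteq\bigcap_i\Theta_j(c_i)$.

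Let $\theta(x,z)$ be the formula saying that $z\in Y^t$, that $x\in D_j$, and that $\varphi(x,z_i)$ holds for at least $t(\alpha(D_j,c)-\gamma)$ indices $i\leq t$. Then $\theta(U,c')=\Theta_j(c')$ for every conjugate $c'$ of $c$. Each instance of $\theta$ is a boolean combination of $D_j$ and $t$ members of $\SSS$, so these instances form a family of finite VC-dimension. By Lemma~\ref{lem:BK} the set $\Theta_j(c)$ is anchored, which contradicts $j\in J$.
\end{proof}

To finish, let $E_j=\Theta_j(c)$ if this set is anchored, and otherwise let $E_j=\{a\}$ for some $a\in X$. By Claims~\ref{cl:pos} and~\ref{cl:anch}, for every $b\in Y$ the set of $j$ with $E_j\subseteq\varphi(U,b)$ has weight at least $v-3\eps$. By Claim~\ref{cl:cross}, for every $T\in\TT$ the set of $j$ for which $T(U)$ crosses $E_j$ has weight at most $\eps$. Choose nonnegative integers $N_j$, with sum $N$, such that $\sum_j|w_j-N_j/N|\leq\eps$. Listing each $E_j$ exactly $N_j$ times gives (a) and (b) with $4\eps$ in place of $\eps$.
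\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Part (1) follows from Proposition~\ref{prop:main}, with $\TT=\SSS$, and Lemma~\ref{lem:basic}(b).

For (2), apply the proposition with $\TT=\SSS$ and $\eps=1/(2\tau^*)$, and let $a_j\in E_j$ be given by Lemma~\ref{lem:round}. The sets $\{j\leq N:a_j\in\varphi(U,b)\}$, for $b\in Y$, form a family of VC-dimension at most $d$, and each has at least $N/(2\tau^*)$ elements. By Fact~\ref{fact:VC}(b), some set $J$ of at most $2C_0d\,\tau^*\log(4\tau^*)$ indices meets all of them. By Lemma~\ref{lem:round}, $\td(\SSS)\leq|J|$. Since $\tau^*\geq1$, we may take $C=4C_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $\SSS=\{\varphi(M,b):b\in Y\}$. We may assume that $n=\tau(\SSS)$ is finite. Let $\bar x=(x_1,\ldots,x_n)$ consist of $n$ copies of $x$, and put
\[
\varphi'(\bar x,y)=\bigvee_{i\leq n}\varphi(x_i,y),\qquad\SSS'=\{\varphi'(M,b):b\in Y\}.
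\]
Every finite subfamily of $\SSS$ is pierced by $n$ points, so $\SSS'$ is consistent and $v(\SSS')=1$. Let $\TT$ consist of the members of $\SSS'$ and the sets $\{\bar x:\varphi(x_i,b)\}$, for $i\leq n$ and $b\in Y$. We have $\pi^*_\TT(k)\leq\pi^*_\SSS(k)^n$, so $\TT$ has finite VC-dimension.

For $\bar a\in U^{|\bar x|}$ let $R(\bar a)=\{b\in Y:U\models\neg\varphi'(\bar a,b)\}$, and let $\RR$ be the family of all these subsets of $Y$. Whether $b$ lies in each of $R(\bar a_1),\ldots,R(\bar a_k)$ is determined by the trace of $\varphi(U,b)$ on $nk$ points. Hence
\[
\pi^*_\RR(k)\leq\pi_\SSS(nk)\in o(k^{d+1}).
\]
Let $\beta$ be given by Fact~\ref{fact:FH} for $\RR$, with $q=d+1$ and $\alpha=1$. Fix $\eps>0$ with $(n+1)\eps<\beta$.

Apply Proposition~\ref{prop:main} to $\SSS'$, $\TT$ and $\eps$, obtaining $E_1,\ldots,E_N\subseteq U^{|\bar x|}$. By repeating the list we may assume that $N\geq d+1$. Let $E_{j,i}$ be the projection of $E_j$ to the variable $x_i$, which is anchored by Lemma~\ref{lem:basic}(a).

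Let $b\in Y$. For all but at most $(n+1)\eps N$ indices $j$, the set $E_j$ is contained in $\varphi'(U,b)$ and is crossed by none of the $n$ sets defined by the formulas $\varphi(x_i,b)$. For each such $j$ there is $i$ with $E_{j,i}\subseteq\varphi(U,b)$.

Now apply Lemma~\ref{lem:round} to $\SSS$ and the $nN$ sets $E_{j,i}$, obtaining points $a_{j,i}\in E_{j,i}$. Put $R_j=R(a_{j,1},\ldots,a_{j,n})$. By the previous paragraph, every $b\in Y$ lies in $R_j$ for fewer than $\beta N$ indices $j$. By the choice of $\beta$, there is a set $J$ of $d+1$ indices with $\bigcap_{j\in J}R_j=\emptyset$. This says that the points $a_{j,i}$, for $j\in J$ and $i\leq n$, meet $\varphi(U,b)$ for every $b\in Y$. By Lemma~\ref{lem:round}, $Y$ is covered by $(d+1)n$ definable sets, each indexing a certified family.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:omega}]
The integer $d$ exists because $\SSS$ has finite VC-dimension. Part (2) follows from Theorems~\ref{thm:AKM} and~\ref{thm:main}(1), since $\pi_{\mathcal F}\leq\pi_\SSS$.

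For (1), consider the hypergraph on $\SSS$ whose edges are the $q$-element subfamilies with a common point. By Fact~\ref{fact:FH} it satisfies the hypothesis of Fact~\ref{fact:JP}, and by the $(\omega,q)$-property it has no infinite independent set. So $\SSS$ has the $(p,q)$-property for some finite $p$. Theorem~\ref{thm:AKM} gives $\tau(\SSS)<\infty$, and Theorem~\ref{thm:main}(1) applies.
\end{proof}

Since the pieces we constructed are certified, the compactness argument of \cite[Section 4]{Kap24} and \cite[Section 4]{BKR26} makes their definitions uniform without increasing their number.

\begin{corollary}\label{cor:uniform}
For all $d,n\geq1$ there is a finite set $\Sigma$ of formulas, in the language of two-sorted structures $(X,Y;R)$ with $R\subseteq X\times Y$, such that the following holds. If $\SSS=\{R(X,b):b\in Y\}$ has VC-dimension at most $d$ and $\tau(\SSS)\leq n$, then $Y$ is covered by $(d+1)n$ sets, each defined by an instance of a formula in $\Sigma$ and each indexing a consistent subfamily.
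\end{corollary}
\begin{proof}
The structures satisfying the hypotheses form an elementary class. For each $M$ in the class, the proof of Theorem~\ref{thm:main}(1) gives formulas $\sigma_i(y,w)$, for $i\leq(d+1)n$, and a formula $\chi(w)$ realized in $M$, with the following property. In any structure, if $\chi(e)$ holds, then the sets defined by the $\sigma_i(y,e)$ cover $Y$ and index consistent subfamilies. By compactness, there are finitely many of the sentences $\exists w\,\chi(w)$ such that every member of the class satisfies one of them. Let $\Sigma$ consist of the corresponding formulas $\sigma_i$.
\end{proof}

It remains to show that the factor $d+1$ is needed.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
We call the elements of $2^{<\omega}$ nodes, and write $u\trianglelefteq s$ if $u$ is an initial segment of $s$. Let
\[
X=2^{<\omega}\times\mathbb Z/n\mathbb Z,\qquad Y=(2^{<\omega})^d\times\mathbb Z/n\mathbb Z.
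\]
For $(s,i)\in X$ and $(\bar u,j)=(u_1,\ldots,u_d,j)\in Y$, let $R((s,i),(\bar u,j))$ hold if either
\begin{itemize}
\item $j=i$ and no $u_l$ is comparable with $s$, or
\item $j=i+1$ and $u_l\trianglelefteq s$ for some $l$.
\end{itemize}
Let $M=(X,Y;R)$ and $\SSS=\{R(X,b):b\in Y\}$.

\smallskip\noindent\textbf{Shatter functions.}
Fix nodes $s_1,\ldots,s_k$. For a node $u$ let $A(u)=\{r:u\trianglelefteq s_r\}$ and $B(u)=\{r:s_r\trianglelefteq u\}$. We check that the pair $(A(u),B(u))$ takes at most $4k$ values. Set aside the at most $k$ nodes $u$ that equal some $s_r$. Any two sets $A(u)$ are nested or disjoint, so at most $2k-1$ of them are nonempty. If $r\in A(u)$, then $B(u)=B(s_r)\setminus A(u)$, so $A(u)$ determines the pair. If $A(u)=\emptyset$, then $B(u)$ is empty or is determined by the longest $s_r\trianglelefteq u$, which leaves $k+1$ possibilities. It follows that $\pi_\SSS(k)\leq n(4k)^d$ and $\pi^*_\SSS(k)\leq4dnk$.

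\smallskip\noindent\textbf{Proof that $\tau(\SSS)\leq n$.}
Given finitely many elements $(\bar u,j)$ of $Y$, let $s$ be a node longer than all the nodes occurring in them. If $u_l\trianglelefteq s$ for some $l$, then $(s,j-1)\in R(X,(\bar u,j))$. Otherwise $(s,j)\in R(X,(\bar u,j))$. So the $n$ points $(s,i)$ pierce the corresponding sets.

\smallskip\noindent\textbf{Proof that $\td(\SSS)\geq(d+1)n$.}
Suppose that $Y$ is covered by finitely many definable sets, each indexing a consistent subfamily. Let $h$ bound the lengths of the nodes occurring in their parameters. The group $K$ of tree automorphisms that fix all nodes of length at most $h$ acts on $M$ by automorphisms, with finite orbits, and preserves each piece of the cover. Call $(\bar u,j)$ \emph{long} if every $u_l$ has length greater than $h+d$.

We claim that each piece $Y'$ has a \emph{label} $(s,i)\in X$, with $s$ of length $h$, such that every long $(\bar u,j)\in Y'$ satisfies $j=i$ and has no $u_l$ extending $s$. If not, choose for each candidate label a long element of $Y'$ that violates this condition. The $K$-orbits of the chosen elements form a finite subset of $Y'$, so some $(s',i)\in X$ is $R$-related to all their members. Let $s$ be a node of length $h$ comparable with $s'$, and let $(\bar u,j)$ be the element chosen for $(s,i)$. Then $j\in\{i,i+1\}$, and these two values differ because $n\geq2$.

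If $j=i$, then some $u_l$ extends $s$. An element of $K$ sends this $u_l$ to a node comparable with $s'$, so the image of $(\bar u,j)$ is not related to $(s',i)$. If $j=i+1$, note that the orbit of each $u_l$ has at least $2^{d+1}$ nodes, of which at most one is an initial segment of $s'$. So a uniformly random element $(\bar u',j)$ of the orbit of $(\bar u,j)$ is related to $(s',i)$ with probability at most $d/2^{d+1}<1$. Both cases contradict the choice of $(s',i)$, and the claim follows.

If there were fewer than $(d+1)n$ pieces, then some $i$ would occur in the labels of at most $d$ of them. Choose a long $(\bar u,i)$ such that the node of each of these labels is extended by some $u_l$. Then $(\bar u,i)$ lies in no piece, a contradiction.

\smallskip
By part (1) we now have $(d+1)n\leq\td(\SSS)\leq(d+1)\tau(\SSS)\leq(d+1)n$, so equality holds throughout.
\end{proof}

These examples have VC-codensity $1$. So even in the setting of \cite{AG24}, and with $\tau=2$, the number of definable pieces is not bounded by an absolute constant. Two points remain open.

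\begin{questions}
\quad
\begin{enumerate}[(1)]
\item Can the set $\Sigma$ in Corollary~\ref{cor:uniform} be chosen independently of $n$?
\item Theorem~\ref{thm:main} is sharp in terms of VC-density. What is the supremum of $\td/\tau$ over definable families with finite $\tau$ and VC-dimension at most $d$?
\end{enumerate}
\end{questions}

\end{document}
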